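# A short proof of the Belitser–Serra theorem on spline priors with random knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitser and Serra proved entropy, remaining-mass and small-ball bounds for spline priors in which the number and the positions of the knots are random. Their proof differentiates B-splines with respect to their knots, estimates divided differences, and invokes a bounded dual basis. We give a short, self-contained proof from the B-spline recursion and finite-dimensional linear algebra. It never compares the B-splines of two different knot vectors. It also removes three hypotheses, including the minimum spacing of the knots, so it covers knots drawn from an unmodified Poisson process.

## 1. The theorem

Numbering and comparisons refer to the arXiv version of [1]. The symbols $\lesssim$ and $\gtrsim$ hide positive multiplicative constants. Conclusions indexed by $n$ are asserted for all large $n$.

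### Splines

Fix an order $q\ge2$. For $j\ge q$, let $\mathcal K_j$ be the set of inner knot vectors $0<k_1<\dots<k_{j-q}<1$. Write $h(k)$ and $h_{\min}(k)$ for the largest and smallest interval lengths in the resulting partition of $[0,1]$.

Let $\xi_1\le\dots\le\xi_{j+q}$ consist of $q$ zeros, the inner knots, and $q$ ones. The B-splines $B_l=B_{l,q}$, $1\le l\le j$, are given by the usual recursion
$$
B_{l,1}=\mathbf 1_{[\xi_l,\xi_{l+1})},\qquad
B_{l,r+1}=w_{l,r}B_{l,r}+(1-w_{l+1,r})B_{l+1,r},\qquad
w_{l,r}(x)=\frac{x-\xi_l}{\xi_{l+r}-\xi_l}.
\tag{1}
$$
Terms with a zero denominator are omitted, and values at $1$ are defined by continuity. The function $B_{l,r}$ is supported on $[\xi_l,\xi_{l+r}]$.

As recalled in [1, §2], the $B_l$ are continuous, nonnegative, piecewise polynomial of degree less than $q$, and sum to one. Hence $s_{\theta,k}=\sum_l\theta_lB_l$ satisfies
$$
\|s_{\theta,k}\|_\infty\le\|\theta\|_\infty. \tag{2}
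$$
Put
$$
\mathcal T(m,R)=\{s_{\theta,k}:\ q\le j\le m,\ k\in\mathcal K_j,\ \theta\in[-R,R]^j\}.
$$

### Standing assumptions

**The prior.** Draw $J\ge q$. Given $J=j$, draw $K\in\mathcal K_j$ and $\theta\in\mathbb R^j$ independently, and write $P_j=P(\,\cdot\mid J=j)$. Let $M,c_0,c_1,c_2,c_3>0$, with $c_0=c_0(M)$, and let $\tau\ge1$ and $t_1,t_2,t_3\in[0,1]$. Assume, uniformly for large $j$ and small $\eta>0$,
$$
P(J>j)\lesssim e^{-c_1j\log^{t_1}j}, \tag{P1}
$$
$$
P(J=j)\gtrsim e^{-c_2j\log^{t_2}j}, \tag{P2}
$$
$$
P_j\big(h(K)\le\tau/j\big)\gtrsim e^{-c_3j\log^{t_3}j}, \tag{P3}
$$
$$
\inf_{\|a\|_\infty\le M}P_j\big(\|\theta-a\|_\infty\le\eta\big)\gtrsim e^{-c_0j\log(1/\eta)}. \tag{P4}
$$
After enlarging its constant, (P1) holds for every $j\ge q$.

**The true function.** Assume $\|f_0\|_\infty<M$. Assume also that, for some $\alpha,C_{f_0}>0$, every knot vector $k$ admits coefficients $a(k)$ with
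$$
\|f_0-s_{a(k),k}\|_\infty\le C_{f_0}h(k)^\alpha. \tag{3}
$$

**The sequences.** Let $0<\bar\epsilon_n\le\epsilon_n\to0$ and $n\bar\epsilon_n^2>1$. Let integers $J_n,\bar J_n>q$, numbers $M_n>0$ and a constant $c_M\ge c_1$ satisfy
$$
J_n\log\frac{J_n(M_n\vee1)}{\epsilon_n}\lesssim n\epsilon_n^2, \tag{C1}
$$
$$
J_n\log^{t_1}J_n\ge n\bar\epsilon_n^2,\qquad
\max_{q\le j\le J_n}P_j(\|\theta\|_\infty>M_n)\lesssim e^{-c_Mn\bar\epsilon_n^2}, \tag{C2}
$$
$$
\bar J_n\ge\tau\,(C_{f_0}/\bar\epsilon_n)^{1/\alpha}. \tag{C3}
$$

**Theorem A** (Belitser–Serra [1, Theorem 1]). *Suppose in addition that:*

- *(a) there is a strictly decreasing $\delta:\mathbb N\to(0,1]$ with $P_j(h_{\min}(K)<\delta(j))=0$ for all $j$, and (C1) holds with denominator $\epsilon_n\delta(J_n)$;*
- *(b) $f_0$ is Hölder continuous of some positive order;*
- *(c) $\log^{t_2\vee t_3}\bar J_n\lesssim\log(1/\bar\epsilon_n)$.*

*Define $\mathcal S_n$ like $\mathcal T(J_n,M_n)$, but using only knot vectors with $h_{\min}(k)\ge\delta(j)$. Then*
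$$
\log N(\epsilon_n,\mathcal S_n,\|\cdot\|_2)\lesssim n\epsilon_n^2, \tag{S1}
$$
$$
P(s_{\theta,K}\notin\mathcal S_n)\lesssim e^{-c_1n\bar\epsilon_n^2}, \tag{S2}
$$
$$
P(\|s_{\theta,K}-f_0\|_\infty\le2\bar\epsilon_n)\gtrsim
\exp\{-(c_0+c_2+c_3)\bar J_n\log(1/\bar\epsilon_n)\}. \tag{S3}
$$

Here $N$ is the covering number. Requiring the centres to lie in the covered set costs a factor of two in the radius, which affects only implied constants.

In [1] the sieve is printed with $h_{\min}(k)>\delta(j)$, although the proof there uses $\ge$. Section 4.1 treats this misprint.

## 2. Previous work and what is new

For priors whose basis is fixed once $J$ is known, bounds of this type are due to de Jonge and van Zanten [2] and Shen and Ghosal [3]. For Theorem A, the only proof I know is that of Belitser and Serra, which is also relied on in [4].

The main difficulty in that proof is to show that $k\mapsto s_{\theta,k}$ is Lipschitz. The constant obtained is of order $j\|\theta\|_\infty\delta^{-(q+1)}$, and this is why (a) is assumed. Other knot-perturbation estimates appear in [5, 6]. We need no estimate of this kind, and we prove a stronger statement.

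**Theorem 1.** *Under the standing assumptions alone, without (a), (b) or (c), the bounds (S1)–(S3) hold with $\mathcal S_n=\mathcal T(J_n,M_n)$.*

The two proofs compare as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Entropy | Two lemmas, using divided differences, telescoping over knots, and Theorems 2.56 and 4.27 of [7] | Make the spline constant on the grid cells containing knots, then count |
| Bounded coefficients | The dual-basis theorem [7, Theorem 4.41] and hypothesis (b) | A direct argument from (1) on one interval |
| Exponent in (S3) | Hypothesis (c) | Split the error as $\frac32\bar\epsilon_n+\frac12\bar\epsilon_n$ |

The last row also closes a small gap. The final line of the proof in [1] uses (c) inside an exponent as though its implied constant were one. By (C3), that constant cannot be one when $t_2\vee t_3=1$ and $\alpha<1$. Our proof gives the printed exponent in every case.

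The tools are classical.

- Counting partitions and then covering a linear space is a standard device; see [8, Chapter 13].
- Lemma 2 is a form of de Boor's local stability of B-splines [9]. We prove it in full through Marsden's identity [10] and the familiar choice of a longest knot interval; compare [11, Chapter 9].
- The union bound for (S2) and the conditioning for (S3) follow [1, 3].

What is new is the proof of Theorem A without knot perturbation, and the removal of (a)–(c).

## 3. The proof

We use two facts about a $d$-dimensional real vector space. All norms on it are equivalent. In any norm, a ball of radius $R$ is covered by at most $(1+2R/\eta)^d$ balls of radius $\eta$, as one sees by taking a maximal $\eta$-separated subset and comparing volumes.

**Lemma 1.** *There is $C=C(q)$ such that, for $m\ge q$, $R\ge1$ and $0<\epsilon\le1$,*
$$
\log N(\epsilon,\mathcal T(m,R),\|\cdot\|_2)\le C\,m\log(mR/\epsilon).
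$$

*Proof.* Cut $[0,1]$ into $G=\lceil16mR^2/\epsilon^2\rceil$ equal cells. Let $s\in\mathcal T(m,R)$, so that $|s|\le R$ by (2). On each cell containing an inner knot, replace $s$ by its value at the left endpoint of the cell. Call the result $\tilde s$. Fewer than $m$ cells are changed, so
$$
\|s-\tilde s\|_2\le2R\sqrt{m/G}\le\epsilon/2.
$$

The changed cells and the maximal runs of unchanged cells partition $[0,1]$ into at most $2m$ intervals. On each of them, $\tilde s$ is a polynomial of degree less than $q$. The left endpoints of these intervals are grid points, so at most $G^{2m}$ partitions can occur.

For a given partition, the piecewise polynomials form a space of dimension at most $2qm$, and $\tilde s$ lies in its sup-norm ball of radius $R$. Covering each such ball at radius $\epsilon/2$ gives
$$
N(\epsilon,\mathcal T(m,R),\|\cdot\|_2)\le G^{2m}(1+4R/\epsilon)^{2qm}. \tag{4}
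$$
Take logarithms and use $mR/\epsilon\ge2$. ∎

Write $\omega_f(h)=\sup_{|x-y|\le h}|f(x)-f(y)|$.

**Lemma 2.** *There is $D=D(q)$ such that, for every spline $s_{a,k}$ and every bounded function $f$,*
$$
\|a\|_\infty\le\|f\|_\infty+D\big(\|s_{a,k}-f\|_\infty+\omega_f(h(k))\big).
$$

*Proof.* Fix $i$. Let $I=[\xi_\mu,\xi_{\mu+1})$ be a longest interval among those with $i\le\mu<i+q$. It suffices to prove, for all $a$, that
$$
|a_i|\le D\sup_I|s_{a,k}|. \tag{5}
$$
Indeed, pick $x_0\in I$ and apply (5) to $s_{a,k}-f(x_0)$, whose coefficients are $a_l-f(x_0)$.

Recursion (1) is invariant under translation and dilation, so we may take $I=[0,1)$. Then $\xi_i,\dots,\xi_{i+q}\in[-q,q]$.

Put $\psi_{l,r}(y)=\prod_{v=1}^{r-1}(\xi_{l+v}-y)$. For $x\in I$ and $r<q$, substituting (1) and collecting terms gives
$$
\begin{aligned}
\sum_{l=\mu-r}^{\mu}\psi_{l,r+1}B_{l,r+1}
&=\sum_{l=\mu-r+1}^{\mu}\big[w_{l,r}(\xi_{l+r}-y)+(1-w_{l,r})(\xi_l-y)\big]\psi_{l,r}B_{l,r}\\
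&=(x-y)\sum_{l=\mu-r+1}^{\mu}\psi_{l,r}B_{l,r},
\end{aligned}
$$
where $\psi$ is evaluated at $y$, and $w$ and $B$ at $x$. By induction we obtain Marsden's identity
$$
(x-y)^{q-1}=\sum_{l=\mu-q+1}^{\mu}\psi_{l,q}(y)B_l(x),\qquad x\in I.
$$

By Vandermonde's determinant, the polynomials $(x-y)^{q-1}$, $y=1,\dots,q$, form a basis of the polynomials of degree less than $q$. The $q$ B-splines on the right therefore span that space on $I$, and so are linearly independent there. They include $B_i$, and all other B-splines vanish on $I$.

Write $s_{a,k}(x)=\sum_{y=1}^q b_y(x-y)^{q-1}$ on $I$, and compare coefficients of $B_i$:
$$
|a_i|=\Big|\sum_{y=1}^q b_y\psi_{i,q}(y)\Big|
\le(2q)^{q-1}\sum_{y=1}^q|b_y|
\le D\sup_I|s_{a,k}|.
$$
The last step is the equivalence of two fixed norms on the polynomials of degree less than $q$, so $D$ depends only on $q$. ∎

### Proof of Theorem 1

**(S1)** is Lemma 1 with $m=J_n$ and $R=M_n\vee1$, combined with (C1).

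**(S2)** follows from (P1) and (C2), which give
$$
P(J>J_n\text{ or }\|\theta\|_\infty>M_n)
\le P(J>J_n)+\max_{q\le j\le J_n}P_j(\|\theta\|_\infty>M_n)
\lesssim e^{-c_1n\bar\epsilon_n^2}. \tag{6}
$$

**(S3).** For small $\epsilon>0$, put
$$
u=\tau(C_{f_0}/\epsilon)^{1/\alpha},\qquad \rho=(2/3)^{1/\alpha},\qquad j=\lceil\rho u\rceil .
$$
Let $k\in\mathcal K_j$ satisfy $h(k)\le\tau/j$. By (3), $\|f_0-s_{a(k),k}\|_\infty\le\frac32\epsilon$.

Again by (3), $f_0$ is a uniform limit of continuous functions, so it is uniformly continuous. Since $\|f_0\|_\infty<M$, Lemma 2 gives
$$
\|a(k)\|_\infty\le\|f_0\|_\infty+D\big(\tfrac32\epsilon+\omega_{f_0}(\tau/j)\big)\le M
$$
for all small $\epsilon$, uniformly over these $k$.

By (2), $\|\theta-a(k)\|_\infty\le\epsilon/2$ implies $\|s_{\theta,k}-f_0\|_\infty\le2\epsilon$. Thus (P4) gives
$$
P_j(\|s_{\theta,k}-f_0\|_\infty\le2\epsilon)\gtrsim e^{-c_0j\log(2/\epsilon)}
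$$
for each such $k$. Integrate over $k$, using conditional independence, and apply (P2) and (P3):
$$
P(\|s_{\theta,K}-f_0\|_\infty\le2\epsilon)\gtrsim
\exp\{-c_0j\log(2/\epsilon)-(c_2+c_3)j\log j\}.
$$
As $\epsilon\to0$,
$$
\frac{j\log(2/\epsilon)}{u\log(1/\epsilon)}\to\rho<1,\qquad
\frac{j\log j}{u\log(1/\epsilon)}\to\frac\rho\alpha
\le\max_{x>0}x\big(\tfrac23\big)^x=\frac1{e\log(3/2)}<1 .
$$
Hence, for all small $\epsilon$,
$$
P(\|s_{\theta,K}-f_0\|_\infty\le2\epsilon)\gtrsim
\exp\{-(c_0+c_2+c_3)\,u\log(1/\epsilon)\}. \tag{7}
$$
Take $\epsilon=\bar\epsilon_n$. Then $u\le\bar J_n$ by (C3), which proves (S3). ∎

### Proof of Theorem A

The sieve of Theorem A is a subset of $\mathcal T(J_n,M_n)$, which gives (S1). By (a), outside the event in (6) the random spline lies in that sieve almost surely, which gives (S2). The bound (S3) does not involve the sieve. ∎

## 4. Complements

The proof is complete. This section covers the variants in [1] and the statistical consequence.

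### 4.1. The spacing condition

In [1], the prior may charge the event $h_{\min}(K)=\delta(J)$, while the printed sieve excludes it. Read literally, (S2) can then fail. Take equally spaced knots, independent standard normal coefficients, and $\delta(j)=1/(j-q+1)$ for $j>q$. The strict sieve contains only polynomials, so its complement has mass at least $P(J>q)$ for every $n$.

One must therefore either use $\ge$ in the sieve, as we did, or keep $>$ and assume $P_j(h_{\min}(K)\le\delta(j))=0$. The proof above covers both readings without change.

Remark 1 of [1] weakens the almost-sure spacing to
$$
P\big(J\le J_n,\ h_{\min}(K)<\delta(J)\big)\le c_5e^{-c_4n}.
$$
This adds $c_5e^{-c_4n}$ to the bound for (S2), and the extra term is absorbed because $\bar\epsilon_n\to0$.

### 4.2. Entropy in the supremum norm

Under (a), the proof in [1] also yields (S1) in the supremum norm. So does ours.

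Let $A$ be the operator norm of differentiation on the polynomials of degree less than $q$, with the supremum norm on $[0,1]$. Rescaling each polynomial piece shows that every $s$ in the sieve of Theorem A is Lipschitz with constant $AR/\delta(J_n)$, where $R=M_n\vee1$. In the proof of Lemma 1, take instead
$$
G=\lceil2AR/(\epsilon\,\delta(J_n))\rceil .
$$
Then $\|s-\tilde s\|_\infty\le\epsilon/2$, and the count in (4) gives
$$
\log N(\epsilon_n,\mathcal S_n,\|\cdot\|_\infty)\lesssim
J_n\log\frac{J_n(M_n\vee1)}{\epsilon_n\delta(J_n)}\lesssim n\epsilon_n^2 .
$$

### 4.3. Posterior contraction without knot spacing

Let $X_1,\dots,X_n$ be i.i.d. with density $p_{f_0}$ in a model $\{p_f\}$. Let $\Pi$ be the law of $s_{\theta,K}$ and $d_H$ the Hellinger distance. Put
$$
\Lambda(f)=\max\big\{E_{f_0}\log(p_{f_0}/p_f),\ E_{f_0}\log^2(p_{f_0}/p_f)\big\}.
$$

As in [1], we use the general contraction theorem of [12], in the form of [13, Theorem 2.1]. It assumes $\bar\epsilon_n\le\epsilon_n\to0$, $n\bar\epsilon_n^2\to\infty$, and, for some $c>0$ and sets $\mathcal F_n$,
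$$
\log N(\epsilon_n,\mathcal F_n,d_H)\lesssim n\epsilon_n^2,\qquad
\Pi(\mathcal F_n^c)\lesssim e^{-(c+4)n\bar\epsilon_n^2},\qquad
\Pi(\Lambda\le\bar\epsilon_n^2)\gtrsim e^{-cn\bar\epsilon_n^2}. \tag{8}
$$
Its conclusion is that, for large $C$, the posterior mass of $\{d_H(p_f,p_{f_0})\ge C\epsilon_n\}$ tends to zero in probability.

**Corollary.** *Assume (P1)–(P4), (3) and $\|f_0\|_\infty<M$. Suppose that, for some $\kappa,b>0$ and all splines $f,g$,*
$$
d_H(p_f,p_g)\le\kappa\|f-g\|_2,\qquad
\Lambda(f)\le\kappa^2\|f-f_0\|_\infty^2,\qquad
\max_{q\le j\le n}P_j(\|\theta\|_\infty>n^b)\lesssim e^{-n}.
$$
*Then the posterior contracts in Hellinger distance at the rate*
$$
\epsilon_n=(\log n/n)^{\alpha/(2\alpha+1)}(\log n)^{(1-t_1)/2}.
$$

This is the rate derived in the proof of [1, Theorem 3]. The tail condition makes explicit that proof's assumption that $M_n$ can be taken polynomial in $n$.

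*Proof.* Let $\bar\epsilon_n=(\log n/n)^{\alpha/(2\alpha+1)}$, so that $\bar\epsilon_n^{-1/\alpha}\log n=n\bar\epsilon_n^2$. Then (7), with $\epsilon=\bar\epsilon_n/(2\kappa)$, gives the third condition in (8) for some $c$.

Take $\mathcal F_n=\mathcal T(J_n,n^b)$ with $J_n=\lceil Ln\bar\epsilon_n^2/\log^{t_1}n\rceil$. Then $\log J_n\sim(\log n)/(2\alpha+1)$. The union bound in (6), together with (P1) and the tail condition, gives the second condition once $L$ is large.

Finally, Lemma 1 at radius $\epsilon_n/(2\kappa)$ bounds the Hellinger entropy by a multiple of $J_n\log n\lesssim n\epsilon_n^2$. ∎

**Poisson knots.** Remark 6 of [1] notes that Poisson-process knots violate the spacing condition, and proposes modifying the prior. No modification is needed.

For a homogeneous Poisson process, $J-q$ is Poisson, so (P1) and (P2) hold with $t_1=t_2=1$. Given $r=j-q\ge1$ knots, each of $r$ equal cells contains exactly one with probability $r!/r^r\ge e^{-j}$. On that event,
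$$
h(K)\le2/r\le2(q+1)/j,
$$
so (P3) holds with $t_3=0$. Independent standard normal coefficients satisfy (P4) and the tail condition. For this prior, the corollary gives the adaptive rate $(\log n/n)^{\alpha/(2\alpha+1)}$.
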